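\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Ra}{\mathsf{R}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[The singular theta lift via error functions]
{The singular theta lift for $\mathrm{SO}(2,1)$ via error functions}
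\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawford and Funke showed that a regularised theta lift sends harmonic weak Maass forms of weight $3/2-k$ to locally harmonic Maass forms of weight $2-2k$. We give a short proof which uses neither the Fourier expansion of the lift nor Poincar\'e series. It covers all $k\geq 1$, all twists and all levels at once. It also yields the wall crossing formula, the link with the Shimura lift and the current equation.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}
By the work of Niwa \cite{Niwa} and Shintani \cite{Shintani}, Shimura's correspondence \cite{Shimura} between the weights $k+1/2$ and $2k$ is given by integration against a theta kernel. The regularised integrals of Borcherds \cite{Borcherds}, extended to harmonic weak Maass forms by Bruinier and Funke \cite{BF}, lead to a companion map between the dual weights $3/2-k$ and $2-2k$. Its values jump along geodesics, and are locally harmonic Maass forms as introduced by Bringmann, Kane, and Kohnen \cite{BKK}. H\"ovel \cite{Hoevel} proved this for $k=1$, and Bringmann, Kane, and Viazovska \cite{BKV} for level one and even $k$. The general statement is the main theorem of Crawford and Funke \cite[Theorem~1.1]{CF}.

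Two methods have been used. Crawford and Funke prove convergence by estimating the Fourier coefficients of the input, and read off the growth of the lift from its Fourier expansion. That expansion requires partial Poisson summation, theta series with Hermite polynomials, unfolding and several special integrals \cite[Sections~5 and~6]{CF}. The other cusps are reached by Atkin--Lehner involutions, so the proof is completed for square-free level \cite[Theorem~6.8]{CF}. The second method writes the input in terms of Maass--Poincar\'e series and unfolds. This gives series of hypergeometric functions, whose convergence and growth must then be studied as in \cite{BKK}. It is used in \cite{BKV}, in \cite{ABMS} for general lattices with $k\geq2$ and non-square discriminants, and in \cite{Miyazaki} for related lifts in signature $(n,2)$.

Here we show that the lift does not have to be evaluated at all. We subtract the pole of the input above the line $\Im\tau=1$. One Gaussian estimate then gives both the convergence and the growth at all cusps, and two integrations by parts give the rest.

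\subsection{Statement of Results}
Fix integers $N,k\geq1$, a fundamental discriminant $\Delta$ (possibly $1$), and $r\in\Z$ with $r^2\equiv\Delta \pmod{4N}$. The Weil representation $\rho$, the kernel $\Theta=\Theta_{\Delta,r,k}$ and the union of geodesics $Z'_{\Delta,r}(f)$ are those of \cite{CF} and are recalled below. The singular theta lift of a harmonic weak Maass form $f\in H_{3/2-k,\overline\rho}$ is
\begin{equation}\label{lift}
\Phi(z)=\Phi_{\Delta,r,k}(z,f)\coloneqq\lim_{T\to\infty}\int_{\F_T}\bigl\langle f(\tau),\overline{\Theta(\tau,z)}\bigr\rangle\,\frac{du\,dv}{v^2},
\end{equation}
where $\tau=u+iv$ and $z=x+iy$ lie in the upper half plane $\HH$.

\begin{theorem}[Theorems \ref{splitting} and \ref{main}]\label{intro main}
The limit \eqref{lift} exists for every $z\in\HH$ and defines a locally harmonic Maass form of weight $2-2k$ for $\Gamma_0(N)$ with exceptional set $Z'_{\Delta,r}(f)$. It is $O(y^k)$ at every cusp.
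\end{theorem}

The level $N$ is arbitrary. The proof rests on the formula
\[
\Phi(z)=\int_\F\bigl\langle f_0,\overline\Theta\bigr\rangle\frac{du\,dv}{v^2}+\sqrt{\tfrac{|\Delta|}{2}}\sum_\lambda\nu(\lambda)\,q_z(\lambda)^{k-1}\Bigl(\sgn p_z(\lambda)-\erf\bigl(\sqrt{\alpha}\,p_z(\lambda)\bigr)\Bigr).
\]
Here $f_0$ is bounded, $\alpha=2\pi/|\Delta|$, the $q_z(\lambda)$ are quadratic polynomials in $z$, and $\nu(\lambda)$ is the multiplicity of the geodesic $p_z(\lambda)=0$. Only the signs are discontinuous. If we freeze them at a point $w$, we get a function $\Phi_w$ which is smooth on all of $\HH$, so that no analysis near the singularities is needed.

\begin{theorem}[Theorem \ref{harmonic} and Corollary \ref{link}]\label{intro structure}
For every $w\in\HH$ the function $\Phi_w$ is real analytic and harmonic of weight $2-2k$ on $\HH$, and
\begin{equation}\label{structure}
\Phi(z)=\Phi_w(z)+\sqrt{\tfrac{|\Delta|}{2}}\sum_{\lambda}\nu(\lambda)\bigl(\sgn p_z(\lambda)-\sgn p_w(\lambda)\bigr)q_z(\lambda)^{k-1}
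\end{equation}
for all $z\in\HH$. The sum is locally finite, and $\xi_{2-2k}\Phi_w$ is twice the Shimura lift of $\xi_{3/2-k}f$.
\end{theorem}

This contains the wall crossing formula and the link with the Shimura lift \cite[Theorems~4.4 and~1.3]{CF}. It also implies the current equation \cite[Theorem~1.4]{CF}, see Corollary~\ref{current}. We do not reprove the Fourier expansion \cite[Theorem~1.2]{CF}. It carries further information, such as the boundedness of the lift at $\infty$ when $k=1$, which Theorem~\ref{intro main} does not need.

Apart from basic facts on harmonic weak Maass forms, we quote only the results of \cite{Borcherds,GKZ,AE} which make the kernels modular. The devices we use have precedents. Cutting off the pole at a fixed height is the idea behind the truncated Poincar\'e series of Ehlen and Sankaran \cite{ES}. The function $\sgn-\erf$ is familiar from Zwegers \cite{Zwegers}, and Gaussian majorants for theta series are standard. The identities \eqref{identities}, which we verify directly, are those of \cite[Lemma~3.3]{BKV}. Their use with Stokes' theorem goes back to \cite{BF}, and appears in \cite{BKV} and \cite[Section~7]{CF}. Our contribution is to combine these so that they prove the whole theorem.

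\section{Preliminaries}

\subsection{Vector-Valued Forms}
Put $e(t)=e^{2\pi it}$, $\sgn0=0$ and $d\mu=v^{-2}du\,dv$. Let $\F$ be the standard fundamental domain of $\SL_2(\Z)$ and $\F_T$ its part with $v\leq T$. An even lattice $M$ with dual $M'$ has a unitary Weil representation $\rho_M$ of $\Mp_2(\Z)$ on $\CC[M'/M]=\bigoplus_h\CC\e_h$, see \cite[Section~4]{Borcherds}. We write $a\cdot b=\langle a,\overline b\rangle=\sum_ha_hb_h$ for the bilinear pairing on this space.

On functions of weight $\kappa$ we have the Maass operators
\[
\Lo=-2iv^2\partial_{\overline\tau}=v^2(\partial_v-i\partial_u),\qquad \Ra=2i\partial_\tau+\kappa/v.
\]
They lower and raise the weight by $2$ and obey the Leibniz rule. A subscript will indicate the variable. The Laplacian is $\Delta_\kappa=-\Ra\Lo$, and $\xi_\kappa F=v^{\kappa-2}\overline{\Lo F}$. We have $\Lo F\,d\mu=-d(F\,d\tau)$. So if $F$ is smooth and scalar-valued of weight $2$ for $\SL_2(\Z)$, then Stokes' theorem gives
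\begin{equation}\label{stokes}
\int_{\F_T}\Lo F\,d\mu=\int_{-1/2}^{1/2}F(u+iT)\,du\qquad(T\geq1).
\end{equation}

The space $H_{\kappa,\rho_M}$ consists of the smooth $f$ of weight $\kappa$ for $\rho_M$ with $\Delta_\kappa f=0$ and
\[
f(\tau)=\sum_{m\leq0}c^+(m)e(m\tau)+O(e^{-\epsilon v})\qquad(v\to\infty)
\]
for some $\epsilon>0$. Here the sum is finite, and the $h$-th component of the vector $c^+(m)$ vanishes unless $m\equiv Q(h)\pmod 1$, where $Q$ is the quadratic form of $M$. For such $f$ the function $\xi_\kappa f$ is a cusp form \cite[Section~3]{BF}, so $\Lo f$ decays exponentially. Negating $Q$ replaces $\rho_M$ by $\overline\rho_M$.

\subsection{Locally Harmonic Maass Forms}
We use \cite[Definition~2.1]{CF}.

\begin{definition}\label{LH}
Let $E\subset\HH$ be nowhere dense and $\Gamma_0(N)$-invariant, and call the components of $\HH\setminus E$ chambers. A function $F:\HH\to\CC$ is a locally harmonic Maass form of weight $\kappa\in 2\Z_{\leq0}$ for $\Gamma_0(N)$ with exceptional set $E$ if the following hold.
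\begin{enumerate}
\item $F|_\kappa\gamma=F$ for $\gamma\in\Gamma_0(N)$.
\item Outside $E$, the function $F$ is real analytic and $\Delta_\kappa F=0$.
\item Each $w\in\HH$ lies in the closure of finitely many chambers, $F$ has a limit at $w$ within each of them, and $F(w)$ is the mean of these limits.
\item $F$ grows at most polynomially at every cusp.
\end{enumerate}
\end{definition}

\subsection{Siegel Theta Functions}
We need the following case of \cite[Theorem~4.1]{Borcherds}. Let $M$ be an even lattice whose quadratic form is $\frac12(x_1^2+x_2^2-x_3^2)$ in real linear coordinates $x_j=x_j(\lambda)$. For integers $m\geq0$ and $n\in\{0,1\}$, the series
\begin{equation}\label{siegel}
v^{1/2+n}\sum_{\lambda\in M'}(x_1+ix_2)^m x_3^n\,e\bigl(\tfrac12(x_1^2+x_2^2)\tau-\tfrac12x_3^2\overline\tau\bigr)\e_{\lambda+M}
\end{equation}
has weight $1/2+m-n$ for $\rho_M$.

\section{The Setting}

Consider the matrices
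\[
\lambda=\begin{pmatrix}b/2N&-a/N\\c&-b/2N\end{pmatrix},\qquad Q(\lambda)=-N\det\lambda=\frac{b^2}{4N}-ac.
\]
Those with $a,c\in\Z$ and $b\in2N\Z$ form an even lattice $L$, whose dual $L'$ is given by $a,b,c\in\Z$. Let $\rho=\rho_L$ if $\Delta>0$ and $\rho=\overline\rho_L$ if $\Delta<0$. Put
\[
p=p_z(\lambda)=-\frac{Nc|z|^2-bx+a}{\sqrt{2N}\,y},\qquad q=q_z(\lambda)=-\frac{Ncz^2-bz+a}{\sqrt{2N}}.
\]
If $Q(\lambda)>0$, then $p$ vanishes exactly on a geodesic $D_\lambda\subset\HH$ and changes sign across it. The functions $p$ and $q$ have weights $0$ and $-2$, in the sense that
\begin{equation}\label{equivariance}
p_{\gamma z}(\gamma\lambda\gamma^{-1})=p_z(\lambda),\qquad q_{\gamma z}(\gamma\lambda\gamma^{-1})=j(\gamma,z)^{-2}q_z(\lambda)
\end{equation}
for $\gamma\in\SL_2(\R)$, with $j$ the usual automorphy factor. In terms of the real polynomial $t(x)=q_x(\lambda)$ we have
\[
q=t+iyt'-\tfrac12y^2t'',\qquad p=t/y+\tfrac12yt'',\qquad 2Q=(t')^2-2tt''.
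\]
From this we read off $|q|^2=y^2(p^2+2Q)$ and
\begin{equation}\label{rules}
\Lo_zq=0,\qquad\Lo_zp=-q,\qquad\Ra_zq=-2p,\qquad q\,\Ra_zp=-(p^2+2Q).
\end{equation}
We also see that the majorant $Q_z\coloneqq Q+p^2=\frac12(p^2+|q|^2/y^2)$ is
\begin{equation}\label{majorant}
Q_z(\lambda)=\frac{(a-bx+Ncx^2)^2}{2Ny^2}+\frac{(b-2Ncx)^2}{4N}+\frac{(Nc)^2y^2}{2N}.
\end{equation}
In particular $Q_z(\lambda)\gg\|\lambda\|^2$ for a fixed norm, locally uniformly in $z$.

Let $\chi_\Delta:L'\to\{0,\pm1\}$ be the generalised genus character of \cite[Section~I.2]{GKZ}, evaluated at the form $[a,b,Nc]$. It is $\Gamma_0(N)$-invariant and depends only on $\lambda$ modulo $\Delta L$. Put
\[
\cc(\lambda)\coloneqq\chi_\Delta(\lambda)\sum_{\substack{h\in L'/L,\ \lambda\in L+rh\\ Q(\lambda)\equiv\Delta Q(h)\ (\Delta)}}\e_h .
\]
This is bounded, and it is $\Gamma_0(N)$-invariant because $\Gamma_0(N)$ acts trivially on $L'/L$. The lattice $M=\Delta L$ with the form $Q/|\Delta|$ is even and has dual $L'$. Alfes and Ehlen \cite[Section~3]{AE} show that $\e_h\mapsto\sum_{\lambda\in L'/M}\cc(\lambda)_h\e_{\lambda+M}$ intertwines $\rho$ with $\rho_M$. By unitarity, the adjoint map $\e_{\lambda+M}\mapsto\cc(\lambda)$ intertwines $\rho_M$ with $\rho$.

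\subsection{Kernel Functions}
Let $\alpha=2\pi/|\Delta|$ and $G=v^{1/2}e^{i\alpha Q(\lambda)\tau-\alpha vp^2}$, so that $|G|=v^{1/2}e^{-\alpha vQ_z(\lambda)}$. We set
\[
\Theta(\tau,z)\coloneqq\sum_{\lambda\in L'}vpq^{k-1}G\,\cc(\lambda),\qquad\Psi(\tau,z)\coloneqq\sum_{\lambda\in L'}q^kG\,\cc(\lambda).
\]
In the notation of \cite[Definition~3.2]{CF} these are $\Theta_{\Delta,r,k}$ and $y^{2k}\Theta^*_{\Delta,r,k}$. The terms with $\lambda=0$ vanish and $Q_z(\lambda)\gg\|\lambda\|^2$. Hence both series may be differentiated termwise, and they and their derivatives decay exponentially as $v\to\infty$, locally uniformly in $z$.

\begin{proposition}\label{kernels}
In $\tau$, the kernels $\Theta$ and $\Psi$ have weights $k-3/2$ and $k+1/2$ for $\rho$. In $z$, they have weights $2-2k$ and $-2k$ for $\Gamma_0(N)$. Moreover
\begin{equation}\label{identities}
\Lo_z\Theta=-2\Lo_\tau\Psi,\qquad\Ra_z\Psi=-2\Ra_\tau\Theta.
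\end{equation}
\end{proposition}

\begin{proof}
For the weights in $\tau$, take $(x_1+ix_2,x_3)=|\Delta|^{-1/2}(q/y,p)$ and $(m,n)=(k-1,1)$ or $(k,0)$ in \eqref{siegel}, and apply $\e_{\lambda+M}\mapsto\cc(\lambda)$. The weights in $z$ follow from \eqref{equivariance}. By \eqref{rules},
\begin{gather*}
\Lo_z(vpq^{k-1}G)=-v(1-2\alpha vp^2)\,q^kG=-2\Lo_\tau(q^kG),\\
\Ra_z(q^kG)=-2\bigl(k-\alpha v(p^2+2Q)\bigr)pq^{k-1}G=-2\Ra_\tau(vpq^{k-1}G).
\end{gather*}
Summing over $\lambda$ gives \eqref{identities}.
\end{proof}

\section{The Singular Theta Lift}

Fix $f\in H_{3/2-k,\overline\rho}$ and let $P(\tau)=\sum_{m<0}c^+(m)e(m\tau)$. The function
\[
f_0\coloneqq\begin{cases}f&\text{if }v\leq1,\\ f-P&\text{if }v>1\end{cases}
\]
is bounded on $\F$. For $\lambda\in L'$ put
\begin{equation}\label{nu}
\nu(\lambda)\coloneqq\int_{-1/2}^{1/2}P(\tau)\cdot\cc(\lambda)\,e^{i\alpha Q(\lambda)\tau}\,du .
\end{equation}
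By the congruence in the definition of $\cc(\lambda)$, all frequencies in this integral are integers. So $\nu(\lambda)=c^+(-Q(\lambda)/|\Delta|)\cdot\cc(\lambda)$ if $Q(\lambda)>0$, and $\nu(\lambda)=0$ otherwise. Thus $\nu(\lambda)$ is the coefficient with which $\lambda$ occurs in the cycle of \cite[Definition~3.1]{CF}, and the exceptional set is
\[
E=Z'_{\Delta,r}(f)=\bigcup_{\nu(\lambda)\neq0}D_\lambda .
\]
It is $\Gamma_0(N)$-invariant. Since $P$ is a finite sum, there is a constant $C$ such that
\begin{equation}\label{support}
p_z(\lambda)^2=Q_z(\lambda)-Q(\lambda)\geq Q_z(\lambda)-C\qquad\text{whenever }\nu(\lambda)\neq0 .
\end{equation}
Hence a compact set meets $D_\lambda$ for only finitely many such $\lambda$, and $E$ is closed and nowhere dense. We write $\delta=\sqrt{\pi/\alpha}=\sqrt{|\Delta|/2}$ and $\erf(s)=\frac2{\sqrt\pi}\int_0^se^{-t^2}dt$.

\begin{theorem}\label{splitting}
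The limit \eqref{lift} exists for every $z\in\HH$, and
\begin{equation}\label{formula}
\Phi(z)=\int_\F f_0\cdot\Theta\,d\mu+\delta\sum_{\lambda\in L'}\nu(\lambda)\,q^{k-1}\bigl(\sgn p-\erf(\sqrt\alpha\,p)\bigr).
\end{equation}
For all $\sigma\in\SL_2(\Z)$ we have $(\Phi|_{2-2k}\sigma)(z)=O(y^k)$ for $y\geq1$, uniformly in $x$.
\end{theorem}

\begin{proof}
By \eqref{nu}, for $T\geq1$,
\begin{equation}\label{truncated}
\int_{\F_T}f\cdot\Theta\,d\mu=\int_{\F_T}f_0\cdot\Theta\,d\mu+\sum_{\lambda\in L'}\nu(\lambda)\,q^{k-1}\int_1^Tp\,e^{-\alpha vp^2}\frac{dv}{\sqrt v}.
\end{equation}
If $X\geq p^2/2$ and $v\geq1/2$, then $vX\geq(X+vp^2)/4$. Therefore
\[
\int_{1/2}^\infty|p|\,e^{-\alpha vX}\frac{dv}{\sqrt v}\leq e^{-\alpha X/4}\int_0^\infty|p|\,e^{-\alpha vp^2/4}\frac{dv}{\sqrt v}\leq2\delta e^{-\alpha X/4}.
\]
Use this with $X=Q_z(\lambda)$ in the first term on the right of \eqref{truncated}, and with $X=p^2$ and \eqref{support} in the second. Recall that $f_0$, $\cc$ and $\nu$ are bounded and that $|q|^2\leq2y^2Q_z(\lambda)$. With absolute values inside all sums and integrals, both terms are then
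\begin{equation}\label{bound}
\ll\sum_{\lambda\in L'}|q|^{k-1}e^{-\alpha Q_z(\lambda)/4}\ll y^{k-1}\vartheta(z),\qquad\vartheta(z)\coloneqq\sum_{a,b,Nc\in\Z}e^{-\alpha Q_z(\lambda)/5},
\end{equation}
uniformly in $T$ and $z$. So we may let $T\to\infty$, and the substitution $s=p\sqrt{\alpha v}$ gives \eqref{formula}. (Terms with $p=0$ vanish in both formulas.)

The sum $\vartheta$ runs over all integral binary quadratic forms $[Nc,-b,a]$, so it is invariant under the full group $\SL_2(\Z)$ by \eqref{equivariance}. Hence \eqref{bound} gives
\[
|(\Phi|_{2-2k}\sigma)(z)|\ll|j(\sigma,z)|^{2k-2}\,\Im(\sigma z)^{k-1}\vartheta(\sigma z)=y^{k-1}\vartheta(z).
\]
Now insert \eqref{majorant} and sum over $a$, then $b$, then $Nc$. The sum of a Gaussian over $\Z$ is at most its maximum plus its integral, so $\vartheta(z)\ll(1+y)(1+y^{-1})$.
\end{proof}

\subsection{Locally Harmonic}
For any $w\in\HH$, on $E$ or not, we freeze the signs in \eqref{formula} at $w$ and define
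\begin{equation}\label{frozen}
\Phi_w(z)\coloneqq\int_\F f_0\cdot\Theta\,d\mu+\delta\sum_{\lambda\in L'}\nu(\lambda)\,q^{k-1}\bigl(\sgn p_w(\lambda)-\erf(\sqrt\alpha\,p)\bigr).
\end{equation}

\begin{theorem}\label{harmonic}
The function $\Phi_w$ is real analytic on $\HH$ and satisfies \eqref{structure}, with a locally finite sum. Moreover
\begin{equation}\label{lowering}
\Lo_z\Phi_w=2\int_\F\Lo_\tau f\cdot\Psi\,d\mu,\qquad\Delta_{2-2k}\Phi_w=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $z$ range over a compact disc in $\HH$ containing $w$. For all but finitely many $\lambda$ with $\nu(\lambda)\neq0$ the geodesic $D_\lambda$ misses the disc, so that $\sgn p_w(\lambda)=\sgn p_z(\lambda)$. These terms of \eqref{frozen}, and each of their derivatives, are bounded by a polynomial in $\|\lambda\|$ times $e^{-\alpha p^2}$. By \eqref{support} the series is therefore smooth and may be differentiated termwise. The integral may be differentiated under the integral sign because $f_0$ is bounded. Subtracting \eqref{frozen} from \eqref{formula} gives \eqref{structure}.

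By \eqref{identities} and \eqref{rules},
\begin{equation}\label{derivative}
\Lo_z\Phi_w=-2\int_\F f_0\cdot\Lo_\tau\Psi\,d\mu+2\sum_{\lambda\in L'}\nu(\lambda)\,q^ke^{-\alpha p^2}.
\end{equation}
The last sum is exactly the boundary term needed to integrate by parts. Indeed, below the line $v=1$ the function $f_0\cdot\Psi$ equals $f\cdot\Psi$, which has weight $2$. Above it, it equals $(f-P)\cdot\Psi$, which is $1$-periodic and decays. So \eqref{stokes} on $\F_1$, integration over the strip $v>1$, and \eqref{nu} give
\[
\int_\F\Lo_\tau(f_0\cdot\Psi)\,d\mu=\int_{-1/2}^{1/2}\bigl[f\cdot\Psi-(f-P)\cdot\Psi\bigr]_{v=1}du=\sum_{\lambda\in L'}\nu(\lambda)\,q^ke^{-\alpha p^2}.
\]
Here the derivative is taken off the line $v=1$, where $\Lo_\tau f_0=\Lo_\tau f$ since $P$ is holomorphic. Inserting this in \eqref{derivative} proves the first equation of \eqref{lowering}.

Now apply $-\Ra_z$ to that equation. By \eqref{identities} and $\Ra_\tau\Lo_\tau f=0$,
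\[
\Delta_{2-2k}\Phi_w=4\int_\F\Lo_\tau f\cdot\Ra_\tau\Theta\,d\mu=4\int_\F\Ra_\tau F\,d\mu,\qquad F\coloneqq\Lo_\tau f\cdot\Theta .
\]
The function $F$ has weight $-2$ and decays exponentially. Since $\overline{\Ra_\tau F}=\Lo_\tau(v^{-2}\overline F)$, the integral vanishes by \eqref{stokes}. Finally, $\Delta_{2-2k}$ is elliptic with real analytic coefficients, so $\Phi_w$ is real analytic.
\end{proof}

\begin{theorem}\label{main}
The lift $\Phi$ is a locally harmonic Maass form of weight $2-2k$ for $\Gamma_0(N)$ with exceptional set $E=Z'_{\Delta,r}(f)$.
\end{theorem}

\begin{proof}
We check Definition~\ref{LH}. Condition (1) is inherited from $\Theta$, and (4) is part of Theorem~\ref{splitting}. If $w\notin E$, then $\Phi=\Phi_w$ on the chamber of $w$ by \eqref{structure}. This gives (2), and also (3) at such points.

Let $w\in E$. Choose a hyperbolic disc $U$ centred at $w$ which meets only those geodesics of $E$ that pass through $w$, say $n$ of them. They cut $U$ into $2n$ sectors. Any two sectors are separated in $\HH$ by one of these geodesics, so the sectors correspond bijectively to the chambers with $w$ in their closure. On $U$, formula \eqref{structure} reads
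\[
\Phi(z)=\Phi_w(z)+\delta\sum_{p_w(\lambda)=0}\nu(\lambda)\sgn(p_z(\lambda))\,q_z(\lambda)^{k-1}.
\]
Each sign in this finite sum is $+1$ on $n$ of the sectors and $-1$ on the other $n$. So $\Phi$ has a limit at $w$ in each sector, and the mean of the limits is $\Phi_w(w)=\Phi(w)$.
\end{proof}

This completes the proof of Theorem~\ref{intro main}.

\begin{remark}
If $w_1$ and $w_2$ lie in chambers $W_1$ and $W_2$, then $\Phi_{w_j}$ is the analytic continuation of $\Phi|_{W_j}$ to $\HH$. So \eqref{frozen} gives the wall crossing formula
\[
\Phi_{w_1}(z)-\Phi_{w_2}(z)=\delta\sum_{\lambda\in L'}\nu(\lambda)\bigl(\sgn p_{w_1}(\lambda)-\sgn p_{w_2}(\lambda)\bigr)q_z(\lambda)^{k-1},
\]
whether or not the chambers are adjacent. The contributions to a geodesic may cancel. The proof of Theorem~\ref{main} is the same whether such geodesics are counted in $E$ or not.
\end{remark}

\section{The Shimura Lift}

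The Shimura lift of a cusp form $g$ of weight $k+1/2$ for $\rho$ is
\[
\Phi^*(z,g)\coloneqq\int_\F\bigl\langle g,y^{-2k}\Psi\bigr\rangle v^{k+1/2}\,d\mu .
\]

\begin{corollary}\label{link}
We have $\xi_{2-2k}\Phi_w=2\Phi^*(\cdot,\xi_{3/2-k}f)$ on $\HH$. In particular this function is holomorphic, and it equals $\xi_{2-2k}\Phi$ outside $E$.
\end{corollary}

\begin{proof}
Conjugate the first equation of \eqref{lowering}, multiply by $y^{-2k}$, and use $\overline{\Lo f}=v^{k+1/2}\xi_{3/2-k}f$. Holomorphy is the second equation of \eqref{lowering}.
\end{proof}

\section{Distributions}

Let $Y=\Gamma_0(N)\backslash\HH$ and $(g_1,g_2)_\kappa=\int_Yg_1\overline{g_2}\,y^\kappa d\mu(z)$. Orient $D_\lambda$ as the boundary of the region $p_z(\lambda)<0$, and let $\Gamma_\lambda$ be the stabiliser of $\lambda$ in $\Gamma_0(N)$. The left hand side below is the distributional $\xi$-derivative of $\Phi$, evaluated at $g$.

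\begin{corollary}\label{current}
Let $g$ be smooth of weight $2k$ for $\Gamma_0(N)$, with $g$ and $\Lo g$ rapidly decreasing at the cusps. Then
\begin{multline*}
-(\Phi,\xi_{2k}g)_{2-2k}=2\bigl(g,\Phi^*(\cdot,\xi_{3/2-k}f)\bigr)_{2k}\\
-\sqrt{2|\Delta|}\sum_{\lambda\in\Gamma_0(N)\backslash L'}\nu(\lambda)\int_{\Gamma_\lambda\backslash D_\lambda}g(z)\,q_z(\lambda)^{k-1}dz.
\end{multline*}
\end{corollary}

\begin{proof}
By Corollary~\ref{link} we must show that $\int_Y\Lo(g\Phi)\,d\mu$, with the derivative taken outside $E$, is $2\delta$ times the sum over $\lambda$. For $g_0\in C_c^\infty(\HH)$, formula \eqref{structure} and Stokes' theorem on the two sides of each $D_\lambda$ give
\[
\int_\HH\Lo(g_0\Phi)\,d\mu=2\delta\sum_{\lambda\in L'}\nu(\lambda)\int_{D_\lambda}g_0\,q^{k-1}dz.
\]
If $g$ has compact support in $Y$, a partition of unity writes it as $\sum_{\gamma\in\Gamma_0(N)/\pm1}g_0|_{2k}\gamma$, and the claim follows.

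In general, multiply $g$ in each cusp by $\eta(y/T)$, where $\eta$ is smooth, equal to $1$ on $(0,1]$ and equal to $0$ on $[2,\infty)$. Both $\Phi$ and $\Lo\Phi$ grow polynomially, the latter by \eqref{lowering} and the bound $\Psi\ll v^{1/2}y^k\vartheta(z)$ on $\F$. The sum involves finitely many cycles, and each is closed or joins two cusps. So dominated convergence applies as $T\to\infty$.
\end{proof}

\end{document}
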